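\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\setA}{\mathscr{A}}
\newcommand{\R}{\mathbb{R}}

\title[Convergence of the max-relaxation scheme]%
{A short proof of convergence of the max-relaxation scheme for
Barabanov norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozyakin's max-relaxation scheme computes a Barabanov norm of an
irreducible matrix set together with its joint spectral radius. We
give a short self-contained proof of its convergence. The norms
produced by the scheme increase. If they stay bounded, the
relaxation parameter tends to the limit of the upper estimates of
the joint spectral radius; if not, it tends to the limit of the
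lower estimates. As the parameter is a strict mean of these
estimates, the two limits agree. The existence of Barabanov norms is
a consequence of the proof rather than one of its ingredients. We
also show that the norms must be normalized for the convergence
theorem to hold in general, and determine when this normalization
can be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Consider a finite set $\setA=\{A_{1},\ldots,A_{r}\}$ of real
$m\times m$ matrices, not all zero. Its \emph{joint spectral radius}
\cite{RS} is the number
\begin{equation}\label{E-jsr}
\rho(\setA)=\limsup_{k\to\infty}\hat\rho_{k}(\setA)^{1/k},\qquad
\hat\rho_{k}(\setA)=\max_{\|x\|=1}\,\max_{i_{1},\ldots,i_{k}}
\|A_{i_{k}}\cdots A_{i_{1}}x\|.
\end{equation}
All norms in $\R^{m}$ are equivalent, so each of them gives the same
value of $\rho(\setA)$. The set $\setA$ is \emph{irreducible} if
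$\{0\}$ and $\R^{m}$ are the only subspaces invariant under every
$A_{i}$. The study of such sets rests largely on the following
result \cite{Bar}; another proof of it can be found in \cite{Wirth}.

\begin{theorem}[N.E.~Barabanov]\label{T-bar}
For an irreducible set $\setA$, a number $\rho$ equals $\rho(\setA)$
exactly when some norm in $\R^{m}$ satisfies
\[
\max_{i}\|A_{i}x\|=\rho\|x\|\quad\text{for all }x\in\R^{m}.
\]
\end{theorem}

Norms with this property are known as \emph{Barabanov norms}. In
\cite{Koz} Kozyakin introduced the max-relaxation scheme for
computing them and proved that it converges. The same proof appears
in \cite{KozMax}, and a parallel one is given for a linear
relaxation scheme in \cite{KozLin}. The recent paper \cite{KozNotes}
restates the theorem and refers to the earlier works for its proof.
In a related finite-dimensional setting, Gaubert and Stott \cite{GS}
obtain convergence of a relaxation by geometric means from the
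theory of Krasnoselskii--Mann iterations. Their scheme averages two
successive approximations, whereas the one studied here takes their
maximum.

The argument of \cite{Koz} is the only proof for the max-relaxation
scheme that we know of. It uses Theorem~\ref{T-bar} from the outset
and passes through seven lemmas and three corollaries. Its hard part
is to show that the lower and upper estimates of $\rho(\setA)$ have
the same limit. For this purpose a second sequence of norms is built
from limits of shifted subsequences of the first. If the limits
differ, certain cones of minimizers associated with the new norms
are nested, and a common vector of these cones shows that the second
sequence is bounded, which yields a contradiction.

The observation behind the present paper is that boundedness need
not be proved at all. The unbounded case is as easy as the bounded
one, because of the inequality \eqref{E-key} below. As a result the
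second sequence, the cones and the appeal to Theorem~\ref{T-bar} all
disappear. The only theorem we invoke is that of Arzel\`a and
Ascoli, and it is used once.

The other ingredients are known. The monotonicity of the estimates,
the use of a limit point, the passage to the limit in a bounded
increasing sequence of norms, and the step from a subsequence to the
whole sequence are adapted from \cite{Koz}. Applying irreducibility
to the kernel of a seminorm is a standard device in proofs of
Theorem~\ref{T-bar}, cf.\ \cite{Bar,Wirth}. The operator notation
and the Collatz--Wielandt type bounds for $\rho(\setA)$ are
customary in nonlinear Perron--Frobenius theory; see, e.g.,
\cite{GS}.

The paper is arranged as follows. Section~\ref{S-scheme} recalls the
scheme and states Main Theorem, and Section~\ref{S-proof} contains
the whole of its proof. Section~\ref{S-unnorm} treats the norms
without normalization and gives an example with a $2\times2$ matrix
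in which they diverge. Section~\ref{S-rem} closes with some comments
and an open problem.

\section{Max-relaxation iteration scheme}\label{S-scheme}

From now on $\setA$ is irreducible. By an \emph{averaging function}
we mean a continuous function $\gamma(t,s)$ of $t,s>0$ such that
$\gamma(t,t)=t$ and $\gamma(t,s)$ lies strictly between $t$ and $s$
whenever $t\neq s$. Fix such a function, a norm $\|\cdot\|_{0}$ in
$\R^{m}$ and a vector $e\neq0$. For $n=0,1,\ldots$ the scheme of
\cite{Koz} performs two steps.
\medskip

\textbf{MR1:} \emph{from the norm $\|\cdot\|_{n}$ find the numbers}
\[
\rho^{-}_{n}=\min_{x\neq0}\frac{\max_{i}\|A_{i}x\|_{n}}{\|x\|_{n}},
\quad
\rho^{+}_{n}=\max_{x\neq0}\frac{\max_{i}\|A_{i}x\|_{n}}{\|x\|_{n}},
\quad
\gamma_{n}=\gamma(\rho^{-}_{n},\rho^{+}_{n});
\]

\textbf{MR2:} \emph{form the next norm and normalize it:}
\[
\|x\|_{n+1}=\max\Bigl\{\|x\|_{n},\,
\gamma_{n}^{-1}\max_{i}\|A_{i}x\|_{n}\Bigr\},\qquad
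\|x\|^{\circ}_{n+1}=\frac{\|x\|_{n+1}}{\|e\|_{n+1}}.
\]

The common kernel of the matrices $A_{i}$ is a proper invariant
subspace, so it is $\{0\}$. Hence $\rho^{-}_{n}>0$, and every step
is well defined.

\begin{main}
Let $\setA$ be irreducible. Whatever the initial norm, the vector
$e\neq0$ and the averaging function, the scheme
\textbf{MR1}--\textbf{MR2} has the following properties:
\begin{enumerate}
\item[(i)] $\rho^{-}_{n}\le\rho^{-}_{n+1}\le\rho(\setA)\le
\rho^{+}_{n+1}\le\rho^{+}_{n}$ for all $n\ge0$;
\item[(ii)] both $\rho^{-}_{n}$ and $\rho^{+}_{n}$ tend to
$\rho(\setA)$;
\item[(iii)] the norms $\|\cdot\|^{\circ}_{n}$ tend to a Barabanov
norm of $\setA$, uniformly on bounded sets.
\end{enumerate}
\end{main}

The statement printed in \cite{Koz} has $\|\cdot\|_{n}$ in place of
$\|\cdot\|^{\circ}_{n}$ in (iii). This is evidently a misprint: the
proof there (Assertion A3) concerns the normalized norms, as does
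the restatement in \cite[Sect.~3.1]{KozNotes}. In fact the literal
statement is false. Section~\ref{S-unnorm} gives a counterexample,
as well as the exact condition under which it holds.

\section{Proof of Main Theorem}\label{S-proof}

Write $\rho=\rho(\setA)$ and $p_{n}(x)=\|x\|_{n}$. Maxima of
functions and inequalities between them are understood pointwise.
For a seminorm $p$ put
\[
(Tp)(x)=\max_{i}p(A_{i}x),\qquad
S_{n}p=\max\{p,\gamma_{n}^{-1}Tp\},
\]
so that $p_{n+1}=S_{n}p_{n}\ge p_{n}$. The maps $T$ and $S_{n}$
preserve inequalities and commute with multiplication by positive
numbers. They also commute with each other, since two maxima can be
taken in either order:
\[
TS_{n}p=\max\{Tp,\gamma_{n}^{-1}T^{2}p\}=S_{n}Tp.
\]

We prove (i) in Section~\ref{S-mono} and select a limit point $q$ of
the rescaled norms in Section~\ref{S-limit}. With its help we obtain
(ii) in Section~\ref{S-equal} and (iii) in Section~\ref{S-conv}.

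\subsection{Monotonicity of the sequences
$\{\rho^{\pm}_{n}\}$}\label{S-mono}

By definition, $\rho^{\pm}_{n}$ are the best constants in
\begin{equation}\label{E-bounds}
\rho^{-}_{n}p_{n}\le Tp_{n}\le\rho^{+}_{n}p_{n}.
\end{equation}
Applying $S_{n}$ gives $\rho^{-}_{n}p_{n+1}\le Tp_{n+1}\le
\rho^{+}_{n}p_{n+1}$, whence $\rho^{-}_{n}\le\rho^{-}_{n+1}$ and
$\rho^{+}_{n+1}\le\rho^{+}_{n}$. Applying $T$ repeatedly instead
gives
\[
(\rho^{-}_{n})^{k}p_{n}\le T^{k}p_{n}\le(\rho^{+}_{n})^{k}p_{n}.
\]
The maximum of $T^{k}p_{n}$ on the unit sphere of $p_{n}$ is the
number $\hat\rho_{k}(\setA)$ of \eqref{E-jsr} for this norm.
Therefore $\rho^{-}_{n}\le\rho\le\rho^{+}_{n}$, and (i) is proved.
In particular, there exist positive limits
\[
\rho^{\pm}=\lim_{n\to\infty}\rho^{\pm}_{n},\qquad
\bar\gamma=\lim_{n\to\infty}\gamma_{n}=\gamma(\rho^{-},\rho^{+}),
\]
and $\rho^{-}\le\rho\le\rho^{+}$.

\subsection{A limit norm}\label{S-limit}

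Let $|\cdot|$ be the Euclidean norm and
$c_{n}=\max_{|x|=1}p_{n}(x)$. By the triangle inequality the norms
$p_{n}/c_{n}$ are $1$-Lipschitz with respect to $|\cdot|$. By the
Arzel\`a--Ascoli theorem a subsequence $p_{n_{k}}/c_{n_{k}}$
converges, uniformly on bounded sets, to a seminorm $q$ with
$\max_{|x|=1}q(x)=1$.

From \eqref{E-bounds} we get $Tq\le\rho^{+}q$, so the proper
subspace $\{x:q(x)=0\}$ is invariant under $\setA$. By
irreducibility, $q$ is a norm. Consequently
$Tp_{n_{k}}/p_{n_{k}}\to Tq/q$ uniformly on the sphere $|x|=1$, and
\begin{equation}\label{E-q}
\min_{x\neq0}\frac{(Tq)(x)}{q(x)}=\rho^{-},\qquad
\max_{x\neq0}\frac{(Tq)(x)}{q(x)}=\rho^{+}.
\end{equation}

\subsection{Equality of $\rho^{-}$ and $\rho^{+}$}\label{S-equal}

The numbers $c_{n}$ do not decrease. Let $c\in(0,\infty]$ be their
limit.

\begin{lemma}\label{L-main}
If $c<\infty$, then $\bar\gamma\ge\rho^{+}$. If $c=\infty$, then
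$\bar\gamma\le\rho^{-}$.
\end{lemma}

\begin{proof}
Let $c<\infty$. The sequence $\{p_{n}\}$ is monotone and
$p_{n_{k}}\to cq$, so $p_{n}\to cq$ pointwise. In the limit, the
inequality $Tp_{n}\le\gamma_{n}p_{n+1}$ becomes $Tq\le\bar\gamma q$.
Thus $\rho^{+}\le\bar\gamma$ by \eqref{E-q}.

Let $c=\infty$. Take any $a\in(0,\bar\gamma)$ and choose $N$ such
that $\gamma_{n}\ge a$ for $n\ge N$. Then
\begin{equation}\label{E-key}
p_{n}\le\max\{p_{N},\,a^{-1}Tp_{n}\},\qquad n\ge N.
\end{equation}
Indeed, this is trivial for $n=N$, and if it holds for some $n\ge N$
then
\[
p_{n+1}=\max\{p_{n},\gamma_{n}^{-1}Tp_{n}\}
\le\max\{p_{N},a^{-1}Tp_{n}\}
\le\max\{p_{N},a^{-1}Tp_{n+1}\}.
\]
Divide \eqref{E-key} by $c_{n}$ and let $n=n_{k}\to\infty$. The term
$p_{N}/c_{n}$ tends to zero, and we are left with $q\le a^{-1}Tq$.
Thus $a\le\rho^{-}$ by \eqref{E-q}, and it remains to let
$a\to\bar\gamma$.
\end{proof}

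In neither case does $\bar\gamma=\gamma(\rho^{-},\rho^{+})$ lie
strictly between $\rho^{-}$ and $\rho^{+}$. Since $\gamma$ is an
averaging function, $\rho^{-}=\rho^{+}=\rho$, which is (ii). Now
\eqref{E-q} says that $Tq=\rho q$, that is, $q$ is a Barabanov norm.

\subsection{Convergence of the norms
$\|\cdot\|^{\circ}_{n}$}\label{S-conv}

Given $\lambda>1$, choose $N=n_{k}$ so large that
$\lambda^{-1}c_{N}q\le p_{N}\le\lambda c_{N}q$. Apply
$S_{N},S_{N+1},\ldots$ in turn to these inequalities. Since
$S_{j}q=\max\{1,\rho/\gamma_{j}\}\,q$, for all $n\ge N$ we get
\begin{equation}\label{E-trap}
\lambda^{-1}b_{n}q\le p_{n}\le\lambda b_{n}q,\qquad
b_{n}=c_{N}\prod_{j=N}^{n-1}\max\{1,\rho/\gamma_{j}\}.
\end{equation}
Using \eqref{E-trap} at $x$ and at $e$, we find
\[
\lambda^{-2}\,\frac{q(x)}{q(e)}\le\|x\|^{\circ}_{n}\le
\lambda^{2}\,\frac{q(x)}{q(e)},\qquad x\in\R^{m},\quad n\ge N.
\]
As $\lambda>1$ is arbitrary, $\|\cdot\|^{\circ}_{n}$ tends to the
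Barabanov norm $q/q(e)$ uniformly on bounded sets. This proves (iii)
and Main Theorem. \qed

\section{Norms without normalization}\label{S-unnorm}

The estimate \eqref{E-trap} also describes the behaviour of the
norms $\|\cdot\|_{n}$ themselves.

\begin{corollary}\label{C-unnorm}
If $\prod_{n\ge0}\max\{1,\rho(\setA)/\gamma_{n}\}<\infty$, then the
norms $\|\cdot\|_{n}$ tend to a Barabanov norm uniformly on bounded
sets. Otherwise $\|x\|_{n}\to\infty$ for every $x\neq0$.
\end{corollary}

\begin{proof}
By \eqref{E-trap} with $\lambda=2$, the nondecreasing sequence
$\|e\|_{n}$ has a finite limit exactly when the product is finite.
Both claims now follow from (iii) and the identity
$\|x\|_{n}=\|e\|_{n}\|x\|^{\circ}_{n}$.
\end{proof}

The second possibility occurs already for a single $2\times2$
matrix.

\begin{example}\label{Ex-div}
Take $\setA=\{A\}$, $e=(1,0)$ and
\[
A=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
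\|x\|_{0}=\max\{|x_{1}|,2|x_{2}|\},\quad
\gamma(t,s)=\frac{ts}{2\sqrt{ts}-\min\{t,s\}}.
\]
The rotation $A$ has no invariant line in $\R^{2}$, so $\setA$ is
irreducible. For $t\neq s$ the denominator of $\gamma(t,s)$ lies
strictly between $t$ and $s$, and hence so does $\gamma(t,s)$. Thus
$\gamma$ is an averaging function. We claim that
\begin{equation}\label{E-ex}
\|x\|_{n}=\max\{(n+1)|y|,\,(n+2)|z|\},
\end{equation}
where $(y,z)=(x_{1},x_{2})$ for even $n$ and $(y,z)=(x_{2},x_{1})$
for odd $n$. This is true for $n=0$. If it is true for some $n$,
then $\|Ax\|_{n}=\max\{(n+2)|y|,(n+1)|z|\}$, and so
\[
\rho^{-}_{n}=\frac{n+1}{n+2},\qquad
\rho^{+}_{n}=\frac{n+2}{n+1},\qquad
\gamma_{n}=\frac{n+2}{n+3}.
\]
Since $(n+1)(n+3)<(n+2)^{2}$, step \textbf{MR2} gives
$\|x\|_{n+1}=\max\{(n+2)|z|,(n+3)|y|\}$, which is \eqref{E-ex} for
$n+1$.

Hence $\|x\|_{n}\to\infty$ for all $x\neq0$. At the same time, as
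Main Theorem asserts, $\rho^{\pm}_{n}\to1=\rho(\setA)$ and
$\|x\|^{\circ}_{n}$ tends to the Barabanov norm
$\max\{|x_{1}|,|x_{2}|\}$.
\end{example}

\section{Concluding remarks}\label{S-rem}

Theorem~\ref{T-bar} was not used above, and it follows from Main
Theorem. Part (iii) provides the required norm for
$\rho=\rho(\setA)$. Conversely, if a norm $p$ satisfies $Tp=\rho p$,
then starting the scheme from $p$ gives $\rho^{\pm}_{0}=\rho$, so
that $\rho=\rho(\setA)$ by (i).

The proof does not estimate the speed of convergence, a question
raised in \cite{Koz}. In Example~\ref{Ex-div} we have
$\rho^{+}_{n}-\rho(\setA)=1/(n+1)$, so no geometric rate can hold
for all averaging functions. The function in that example was chosen
for the purpose, however, which leaves the following question.

\begin{problem}
Is the product in Corollary~\ref{C-unnorm} always finite when
$\gamma$ is the arithmetic, geometric or harmonic mean?
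\end{problem}

\end{document}
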